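\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Uniform recurrence and unimodular eigenvectors]{Uniform recurrence and unimodular eigenvectors for Banach space operators}
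\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare four properties of a bounded operator: uniform recurrence, $\IP^*$-recurrence, $\Delta^*$-recurrence, and having a spanning set of unimodular eigenvectors. They are known to coincide on Hilbert spaces. We prove that this characterizes Hilbert spaces among the complex Banach spaces with an unconditional basis. Every other such space, for instance $\ell^p$ with $p\neq2$, carries a uniformly recurrent operator with no nonzero $\IP^*$-recurrent vector, and an $\IP^*$-recurrent operator with no nonzero $\Delta^*$-recurrent vector. This answers a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris, and a question of Grivaux and L\'opez-Mart\'inez, including its reflexive case. The last two properties coincide on reflexive spaces, and we separate them on $\ell^1$ by means of a Lipschitz operator without nontrivial invariant measures.
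\end{abstract}

\maketitle
\tableofcontents
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\section{Introduction}

The strength of the recurrence of a point can be measured by the size of its sets of return times. For compact dynamical systems this point of view is developed in Furstenberg's book \cite{F}. For linear operators, recurrence was first studied systematically by Costakis, Manoussos and Parissis \cite{CMP}, and its quantitative forms by Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris \cite{BGLP}. The obvious source of strong recurrence in the linear setting is the presence of eigenvectors whose eigenvalues have modulus one. A central theme of linear dynamics is to decide when it is the only source, see \cite{Fl,BM,GMM,GL}.

Let us recall the notions involved. A subset of $\N$ is \emph{syndetic} if it is infinite and has bounded gaps. It is an \emph{$\IP^*$-set} if, for every strictly increasing sequence $(p_n)_n$ of positive integers, it contains a sum $p_{n_1}+\dots+p_{n_k}$ with $k\geq 1$ and $n_1<\dots<n_k$. It is a \emph{$\Delta^*$-set} if, for every such sequence, it contains a difference $p_b-p_a$ with $a<b$. For a continuous self-map $T$ of a metric space we write $N(x,W):=\{n\in\N:~T^nx\in W\}$.

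\begin{definition}
A point $x$ is uniformly recurrent (resp.\ $\IP^*$-recurrent, $\Delta^*$-recurrent) for $T$ if $N(x,W)$ is a syndetic set (resp.\ an $\IP^*$-set, a $\Delta^*$-set) for every neighborhood $W$ of $x$. The sets of such points are denoted by $R^u_T$, $R^{\IP^*}_T$ and $R^{\Delta^*}_T$. The map $T$ is uniformly recurrent (resp.\ $\IP^*$-recurrent, $\Delta^*$-recurrent) if the corresponding set is dense.
\end{definition}

Let $X$ be a complex Banach space, let $T\in\mathcal L(X)$, and let $E_T$ be the linear span of the unimodular eigenvectors of $T$. Then, see \cite[Section 1.3]{GL},
\begin{equation}\label{eq: chain}
E_T\subset R^{\Delta^*}_T\subset R^{\IP^*}_T\subset R^u_T .
\end{equation}
For power-bounded operators, the last two sets are equal \cite[Theorem 6.2]{BGLP}, and all four have the same closure if moreover $X$ is reflexive \cite[Theorem 1.9]{GL}. Without power-boundedness, the main known result is the following theorem of Grivaux and L\'opez-Mart\'inez, whose second part goes back to Flytzanis \cite{Fl}.

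\begin{theorem}\cite[Theorem 1.7]{GL}\label{theo: GL}
Let $T$ be an operator on a separable complex Hilbert space. Then $\overline{E_T}=\overline{R^u_T}$. Moreover, $E_T$ is dense if and only if $T$ has an invariant probability measure with full support and finite second moment.
\end{theorem}

These results leave two questions open.
\begin{enumerate}
\item[(A)] \cite[Question 6.3]{BGLP}, \cite[Question 1.6]{GL}. Is there a uniformly recurrent operator which is not $\IP^*$-recurrent?
\item[(B)] \cite[Question 1.8]{GL}. Is $E_T$ dense whenever $T$ is uniformly recurrent? Is this true at least for adjoint operators on separable dual spaces, or on reflexive spaces?
\end{enumerate}
We answer (A) positively and every part of (B) negatively. The examples exist on $c_0$, on each $\ell^p$ with $1\le p<\infty$ and $p\neq 2$, and in fact on every space with an unconditional basis which is not covered by Theorem~\ref{theo: GL}.

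\begin{theorem}\label{theo: main 1}
Let $X$ be a complex Banach space with an unconditional basis, not isomorphic to a Hilbert space. Then there are invertible operators $T_1,T_2\in\mathcal L(X)$ such that
\begin{enumerate}
\item[$i)$] $T_1$ is uniformly recurrent and $R^{\IP^*}_{T_1}=\{0\}$,
\item[$ii)$] $T_2$ is $\IP^*$-recurrent and $R^{\Delta^*}_{T_2}=\{0\}$.
\end{enumerate}
In particular, neither operator has a unimodular eigenvalue. Moreover, $T_1$ has a weakly mixing invariant probability measure with full support and finite moments of all orders, so it is frequently hypercyclic.
\end{theorem}

Theorems~\ref{theo: GL} and~\ref{theo: main 1} combine into a dynamical characterization of Hilbert spaces.

\begin{corollary}\label{cor: characterization}
For a complex Banach space $X$ with an unconditional basis, the following assertions are equivalent.
\begin{enumerate}
\item[$i)$] $X$ is isomorphic to a Hilbert space.
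\item[$ii)$] Every uniformly recurrent operator on $X$ is $\IP^*$-recurrent.
\item[$iii)$] Every $\IP^*$-recurrent operator on $X$ is $\Delta^*$-recurrent.
\item[$iv)$] Every uniformly recurrent operator on $X$ has a unimodular eigenvalue.
\item[$v)$] Every operator on $X$ admitting an invariant probability measure with full support and finite second moment has a unimodular eigenvalue.
\end{enumerate}
\end{corollary}

Some assumption on $X$ is necessary here, see Example~\ref{example: HI}. Our second theorem deals with the first inclusion of \eqref{eq: chain}. Recall that a Lipschitz self-map $f$ of a pointed metric space $M$ which fixes the base point induces an operator $\widehat f$ on the Lipschitz-free space $\F(M)$, called a Lipschitz operator \cite{ACP}.

\begin{theorem}\label{theo: main 2}
If $X$ is a reflexive complex Banach space, then $\overline{E_T}=\overline{R^{\Delta^*}_T}$ for every $T\in\mathcal L(X)$. On the other hand, there is an invertible $\Delta^*$-recurrent Lipschitz operator, on a space isomorphic to $\ell^1$, whose only invariant probability measure is the Dirac mass at $0$. In particular, it has no unimodular eigenvalue.
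\end{theorem}

This decides, for each $\ell^p$ with $1\leq p<\infty$, which inclusions of \eqref{eq: chain} always become equalities after taking closures: all of them if $p=2$, none if $p=1$, and only the first one otherwise.

Ergodic operators without unimodular eigenvalues were known before. Bayart and Grivaux found one on a space of continuous functions, see \cite{BG} and \cite[Chapter 5]{BM}. Hilbert space examples, whose nontrivial invariant measures have no finite moments, appear in the preprint \cite[Theorem 21.19]{Z}. An ergodic measure, however, does not by itself provide syndetic return times. Concerning Theorem~\ref{theo: main 2}, a uniformly recurrent adjoint operator on a separable dual space always has an invariant measure with full support \cite[Theorem 1.3]{GL}. See also \cite{GMM,L} for the construction of invariant measures from recurrent vectors.

The work of Tapia-Garc\'ia \cite{T} on the recurrence of Lipschitz operators rests on two observations. First, the recurrence of all finitely supported vectors can be inherited from a nonlinear system. Second, if the coefficients of such a vector are $\Q$-linearly independent, then no group of summands can take the place of another one, so the behavior of the sum reveals that of each summand \cite[Proposition 3.2]{T}. The example in Theorem~\ref{theo: main 2} uses the first observation as it stands. The proof of Theorem~\ref{theo: main 1} has analogues of both, with independent speeds in place of independent coefficients. Finitely supported vectors will follow a nonlinear flow which switches among many independent speeds. By independence, a nontrivial eigenvalue of a bounded subsystem must involve one definite speed. If $X$ is not Hilbertian, we can arrange that every single speed is negligible on every bounded orbit.

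Several classical ideas also enter the proofs. The inductive scheme is in the spirit of Anosov and Katok \cite{AK}. Obtaining weak mixing from a time change goes back to Shklover \cite{Sh}, and the skew products behind $T_2$ are those of Anzai \cite{An}. Lemma~\ref{lem: domination} is an explicit form of the failure of Parseval's identity outside Hilbert spaces, a phenomenon due to Kwapie\'n \cite{K}.

The paper is divided as follows. Section~\ref{sec: prelim} contains two obstructions to recurrence and the first half of Theorem~\ref{theo: main 2}. In Section~\ref{sec: model} we build the finite-dimensional model on which the construction rests. Theorem~\ref{theo: main 1} is proved in Section~\ref{sec: operators}. Section~\ref{sec: examples} presents two examples, the first of which completes Theorem~\ref{theo: main 2}. Some open problems are collected in the last section.

\textbf{Notation:} We write $\N=\{0,1,\dots\}$ and $\T=\{\lambda\in\C:~|\lambda|=1\}$. A torus is a group isomorphic to some $\R^d/\Z^d$. It is always equipped with its Haar probability measure, to which integrals, convolutions and the norms $\|\cdot\|_q$ refer. In Sections~\ref{sec: model} and~\ref{sec: operators}, $\widehat y(\psi)$ is the Fourier coefficient of a scalar or vector valued function $y$ at the character $\psi$. Given a basis $(e_j)_{j\geq1}$ of $X$, its coordinate functionals are denoted by $e_j^*$, and $X_J:=\textup{span}(e_j:~j\in J)$.

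\section{Preliminary on return times}\label{sec: prelim}

Let $K$ be a compact metric space, let $S:K\to K$ be continuous, and let $x\in K$ be a uniformly recurrent point with dense orbit. We use the following classical facts, see \cite{F}. The system $(K,S)$ is minimal, and $N(x,W)$ is syndetic for every nonempty open set $W$. There is an ergodic invariant probability measure $\PP$, and any such measure has full support.

An \emph{eigenfunction} is a nonzero $h\in L^2(\PP)$ such that $h\circ S=\lambda h$ for some $\lambda\in\T$. The measure $\PP$ is \emph{weakly mixing} if every eigenfunction is constant. By the Koopman--von Neumann theorem, if $\varphi\in L^2(\PP)$ is orthogonal to all eigenfunctions (constants included) and $W$ is a Borel set, then
\begin{equation}\label{eq: KvN}
\int_{S^{-p}W}\varphi\,d\PP\longrightarrow0\quad\text{as $p\to\infty$ along a set of density one.}
\end{equation}
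Note that a set of density one meets every syndetic set in infinitely many points. The next lemma follows from the description of $\IP^*$- and $\Delta^*$-recurrent points in \cite[Chapter 9]{F}. We include a direct argument.

\begin{lemma}\label{lem: obstruction}
Let $K$, $S$, $x$ and $\PP$ be as above.
\begin{enumerate}
\item[$i)$] If $x$ is $\IP^*$-recurrent and $\PP$ is weakly mixing, then $K=\{x\}$.
\item[$ii)$] If $x$ is $\Delta^*$-recurrent and $\varphi\in C(K)$ is orthogonal to all eigenfunctions, then $\varphi(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$: Otherwise there is a nonempty open set $W_1$ with $x\notin\overline{W_1}$. Set $p_0=0$. Given a nonempty open set $W_n$, apply \eqref{eq: KvN} to $\one_{W_n}-\PP(W_n)$ to find $p_n>p_{n-1}$ such that
\[S^{p_n}x\in W_n\quad\text{and}\quad W_{n+1}:=W_n\cap S^{-p_n}W_n\neq\emptyset.\]
Since $S^{p_a}W_b\subset W_a$ for $a<b$, every sum $p_{n_1}+\dots+p_{n_k}$ with $n_1<\dots<n_k$ belongs to $N(x,W_1)$. Hence $N(x,K\setminus\overline{W_1})$ is not an $\IP^*$-set.

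$ii)$: Otherwise we may assume that $\varphi(x)=1$. The open set $W_1:=\{\operatorname{Re}\varphi<1/2\}$ is nonempty because $\int\varphi\,d\PP=0$. Given a nonempty open set $W_n$, use \eqref{eq: KvN} to find $p_n\geq1$ such that $S^{p_n}x\in W_n$ and $|\int_{S^{-p_n}W_n}\varphi\,d\PP|<\PP(W_n)/2$. The latter inequality shows that $W_{n+1}:=W_1\cap S^{-p_n}W_n$ is nonempty. For $a\le b$ we get $S^{p_a+\dots+p_b}x\in W_a\subset W_1$. These exponents are the differences of the partial sums of $(p_n)_n$. Hence $N(x,\{\operatorname{Re}\varphi>1/2\})$ is not a $\Delta^*$-set.
\end{proof}

A uniformly recurrent vector of an operator returns to a ball with bounded gaps, so its orbit is bounded. This allows us to apply Lemma~\ref{lem: obstruction} in a weak topology.

\begin{proposition}\label{prop: reflexive}
Let $X$ be a reflexive complex Banach space and $T\in\mathcal L(X)$. Then $R^{\Delta^*}_T\subset\overline{E_T}$.
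\end{proposition}

\begin{proof}
Let $x\in R^u_T$. The weak closure $K$ of its orbit is weakly compact and metrizable. Let $\PP$ be an ergodic measure for $T|_K$, and let $\varphi\in X^*$ vanish on $E_T$. If $h$ is an eigenfunction with eigenvalue $\lambda$, reflexivity provides $v\in X$ such that $x^*(v)=\int_K x^*\,\overline h\,d\PP$ for all $x^*\in X^*$. Since $\overline h=\lambda\,\overline{h\circ T}$, the invariance of $\PP$ gives $Tv=\lambda v$. Thus $\varphi(v)=0$, that is, $\varphi|_K$ is orthogonal to $h$.

If $x$ is $\Delta^*$-recurrent, Lemma~\ref{lem: obstruction} $ii)$ now yields $\varphi(x)=0$. We conclude by the Hahn--Banach theorem.
\end{proof}

\section{A finite-dimensional model}\label{sec: model}

In this section and the next one, $X$ is a complex Banach space with an unconditional basis $(e_j)_{j\geq1}$, and $X$ is not isomorphic to a Hilbert space. After renorming, we assume that $\|e_j\|=1$ and that $\|\sum_j\lambda_jx_je_j\|\le\sup_j|\lambda_j|\,\|\sum_jx_je_j\|$ for all bounded complex sequences $(\lambda_j)_j$.

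Our goal is the following proposition. Its first assertion says that one orbit almost stays on a circle. The second one restricts \emph{all} orbits contained in the unit ball.

\begin{proposition}\label{prop: model}
Let $c_1,\dots,c_n\in\R\setminus\{0\}$, let $N,m\geq1$ be integers and let $\eps>0$. There are a torus $G$, a smooth function $\vartheta:G\to\R$ with $\vartheta(0)=0$, an integer $N'>N$, a partition $J_1,\dots,J_n$ of $\{N+1,\dots,N'\}$, and continuous representations $\pi_\nu$ of $G$ on $Z_\nu:=\C\oplus_\infty X_{J_\nu}$, with the following properties.
\begin{enumerate}
\item[$a)$] $\|\pi_\nu(g)(1,0)-(e^{ic_\nu\vartheta(g)},0)\|\le\eps$ for all $g\in G$ and all $\nu$.
\item[$b)$] For each $\nu$, let $z_\nu\in Z_\nu$ satisfy $\sup_g\|\pi_\nu(g)z_\nu\|\le1$, and let $y_\nu(g)$ be the first coordinate of $\pi_\nu(g)z_\nu$. Let $0\le a\le d\le m$ and
\[Y=y_{\nu_1}\cdots y_{\nu_a}\,\overline{y_{\nu_{a+1}}\cdots y_{\nu_d}}.\]
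If $c_{\nu_1}+\dots+c_{\nu_a}\neq c_{\nu_{a+1}}+\dots+c_{\nu_d}$, then $|\widehat Y(\psi)|\le\eps$ for every character $\psi$ of $G$.
\end{enumerate}
\end{proposition}

The proof requires two lemmas. The first one is the only place where we use that $X$ is not Hilbertian.

\begin{lemma}\label{lem: dichotomy}
For all $\eta>0$ and $N\geq1$ there are a finite set of integers $J\subset(N,\infty)$ and positive numbers $(a_j)_{j\in J}$ with $\sum_ja_j^2=1$ such that
\[\Big\|\sum_{j\in J}a_je_j\Big\|\le\eta\qquad\text{or}\qquad\Big\|\sum_{j\in J}a_je_j^*\Big\|\le\eta.\]
\end{lemma}

\begin{proof}
Suppose not, and let $|\cdot|_2$ be the Euclidean norm of the coefficients. By unconditionality, $\eta|x|_2\le\|x\|$ and $\eta|x^*|_2\le\|x^*\|$ for all vectors and functionals with finite support in $(N,\infty)$. Such a vector $x$ has a norming functional $x^*$ with support in that of $x$, so $\|x\|\le|x^*|_2|x|_2\le\eta^{-1}|x|_2$. Therefore $(e_j)_{j>N}$ spans a space isomorphic to $\ell^2$, and so does the whole basis. This is a contradiction.
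\end{proof}

Let $H$ be a torus, $\chi$ a nontrivial character of $H$ and $r\geq1$. The points of
\[G:=(\R/\Z)\times H^r\]
are written $(s,\omega)$, where $\omega=(\omega_1,\dots,\omega_r)$. For $l=1,\dots,r$ we set $I_l:=[(l-1)/r,l/r)$ and
\[g_l(s,\omega):=\one_{I_l}(s)\chi(\omega_l),\qquad Q_ly(s,\omega):=\chi(\omega_l)\int_{H^r}y(s,\omega')\overline{\chi(\omega_l')}\,d\omega'.\]
The operator $Q_l$ keeps the Fourier coefficients at the characters $e^{2\pi iqs}\chi(\omega_l)$, $q\in\Z$, and deletes the others. Thus $Q_1,\dots,Q_r$ are mutually orthogonal projections of $L^2(G)$ which commute with convolutions, and $Q_lg_l=g_l$. They are contractions of $L^1(G)$ and $L^\infty(G)$.

\begin{lemma}\label{lem: domination}
For all $\eps>0$ and $N\geq1$ there are a finite set of integers $J\subset(N,\infty)$ and $r_0\geq1$ with the following property. For every odd $r\geq r_0$ and all $H$ and $\chi$ as above, there is a measurable map $V:G\to X_J$ such that $\|V\|_\infty\le\eps$ and
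\[\|\mu*g_l\|_1\le\|\mu*V\|_\infty\]
for every $l\le r$ and every trigonometric polynomial $\mu$ on $G$.
\end{lemma}

\begin{proof}
Since $H$ is connected, $\chi(\omega_1),\dots,\chi(\omega_r)$ are independent and uniformly distributed on $\T$. For a nonempty set $\Sigma\subset\{1,\dots,r\}$, let $\sigma=\sum_{l\in\Sigma}\chi(\omega_l)$ and $U_\Sigma:=\sigma/|\sigma|$, with $0/0=0$. We have $\|\sigma\|_2^2=|\Sigma|$ and $\|\sigma\|_4^4\le2|\Sigma|^2$, so H\"older's inequality gives $\|\sigma\|_1\geq(|\Sigma|/2)^{1/2}$. By symmetry,
\begin{equation}\label{eq: kappa}
\int_{H^r}U_\Sigma(\omega)\overline{\chi(\omega_l)}\,d\omega=\kappa_\Sigma:=\frac{\|\sigma\|_1}{|\Sigma|}\geq\frac1{\sqrt{2|\Sigma|}}\quad\text{for }l\in\Sigma.
\end{equation}
The same integral vanishes for $l\notin\Sigma$.

Take $J$ and $(a_j)_j$ from Lemma~\ref{lem: dichotomy} with $\eta=\eps/3$. For $r$ large enough there is a partition $(C_j)_{j\in J}$ of $\{1,\dots,r\}$ such that $ra_j^2/2\le|C_j|\le2ra_j^2$. Below we write $V_j=e_j^*\circ V$.

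Case 1: $\|\sum_ja_je_j\|\le\eta$. Let $h:=\sum_{c=1}^re^{2\pi ic^2/r}\one_{I_c}$. As $r$ is odd, the Gauss sums $\sum_{c=1}^re^{2\pi i(c^2-qc)/r}$ have modulus $\sqrt r$ for all $q\in\Z$. Hence $|\widehat h|=\sqrt r\,|\widehat{\one_{I_l}}|$ for every $l$. Define
\[V(s,\omega):=2h(s)\sum_{j\in J}a_jU_{C_j}(\omega)e_j .\]
Then $\|V\|_\infty\le2\eta$. If $l\in C_j$, then $Q_lV_j=2a_j\kappa_{C_j}h(s)\chi(\omega_l)$, and $2a_j\kappa_{C_j}\geq r^{-1/2}$ by \eqref{eq: kappa}. Thus $|\widehat{g_l}|\le|\widehat{V_j}|$ at every character, and
\[\|\mu*g_l\|_1\le\|\mu*g_l\|_2\le\|\mu*V_j\|_2\le\|\mu*V\|_\infty .\]

Case 2: $\|\sum_ja_je_j^*\|\le\eta$. By unconditionality, $\sum_ja_j|e_j^*(x)|\le\eta\|x\|$ for all $x\in X$. For each $j\in J$, choose a partition $(\Sigma_c)_{c\in C_j}$ of $\{1,\dots,r\}$ into nonempty sets of size at most $\lceil r/|C_j|\rceil\le4/a_j^2$. Define
\[V(s,\omega):=3\eta\,U_{\Sigma_c}(\omega)e_j\quad\text{if }s\in I_c\text{ and }c\in C_j.\]
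Then $\|V\|_\infty\le3\eta$. Given $l$ and $j$, there is exactly one $c\in C_j$ with $l\in\Sigma_c$, and $Q_lV_j=3\eta\kappa_{\Sigma_c}\one_{I_c}(s)\chi(\omega_l)$. By \eqref{eq: kappa}, this is a translate of $g_l$ multiplied by a number which is at least $\eta a_j$. Hence $\|\mu*V_j\|_1\geq\|\mu*Q_lV_j\|_1\geq\eta a_j\|\mu*g_l\|_1$. Multiplying by $a_j$ and summing over $j$, we obtain
\[\eta\|\mu*g_l\|_1\le\int_G\sum_{j\in J}a_j|\mu*V_j|\le\eta\|\mu*V\|_\infty.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: model}]
Let $H$ be the closure of $\{(c_\nu t/2\pi)_\nu:~t\in\R\}$ in $\R^n/\Z^n$. It is a torus, and its coordinate characters $\chi_1,\dots,\chi_n$ are nontrivial. The assumption on the numbers $c_\nu$ in $b)$ means that
\begin{equation}\label{eq: nontrivial}
\chi_{\nu_1}\cdots\chi_{\nu_a}\,\overline{\chi_{\nu_{a+1}}\cdots\chi_{\nu_d}}\neq1 .
\end{equation}
We write $g_{\nu,l}$ and $Q_{\nu,l}$ for the objects associated with $\chi_\nu$. Set $\beta:=\min(1,\eps)/(10m2^m)$. Apply Lemma~\ref{lem: domination} $n$ times with the constant $\beta^2/2$ and divide the resulting maps by $\beta$. We get pairwise disjoint finite sets $J'_\nu\subset(N,\infty)$, a common odd integer $r\geq3$, and maps $V_\nu:G\to X_{J'_\nu}$ on $G=(\R/\Z)\times H^r$ such that
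\begin{equation}\label{eq: V}
\|V_\nu\|_\infty\le\beta/2,\qquad\|\mu*g_{\nu,l}\|_1\le\beta\|\mu*V_\nu\|_\infty .
\end{equation}
Set $\eta:=\beta r^{-m}/8$.

\emph{Step 1: the function $\vartheta$.} By the definition and the compactness of $H$, there is a Borel function $t:H\to\R$ with finitely many values such that $|e^{ic_\nu t}-\chi_\nu|\le\eta^2/2$ on $H$ for all $\nu$. Approximate $\sum_l\one_{I_l}(s)t(\omega_l)$ in $L^2(G)$ by a smooth real function $\vartheta$ with $\vartheta(0)=0$. If the approximation is close enough, the functions $\gamma_\nu:=e^{ic_\nu\vartheta}$ satisfy
\[\gamma_\nu=\sum_{l=1}^rg_{\nu,l}+\rho_\nu,\qquad\|\rho_\nu\|_2\le\eta^2 .\]
Choose a Fej\'er kernel $\Phi$ on $G$ such that $\|\Phi*\gamma_\nu-\gamma_\nu\|_\infty\le\beta$ for all $\nu$. Let $\Lambda$ be the finite set of characters at which $\widehat\Phi\neq0$.

\emph{Step 2: the remainders.} By Dvoretzky's theorem \cite{M}, every infinite-dimensional Banach space contains almost isometric copies of all finite-dimensional Hilbert spaces. After a small perturbation, we find for each $\nu$ finitely supported vectors $(w_{\nu,\psi})_{\psi\in\Lambda}$ such that
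\[|b|_2\le\Big\|\sum_{\psi\in\Lambda}b_\psi w_{\nu,\psi}\Big\|\le2|b|_2\quad\text{for all }b\in\C^\Lambda.\]
We take them in $X_{J''_\nu}$, where the finite sets $J''_\nu\subset(N,\infty)$ are disjoint from each other and from $J'_1,\dots,J'_n$. Enlarge the sets $J'_\nu\cup J''_\nu$ to a partition $(J_\nu)_\nu$ of some $\{N+1,\dots,N'\}$.

Until the end of Step 4 we fix $\nu$ and omit it. Choose numbers $b_\psi>0$, $\psi\in\Lambda$, with $b_\psi\geq|\widehat\rho(\psi)|$ and $|b|_2\le2\eta^2$. The map $W(g):=\eta^{-1}\sum_{\psi\in\Lambda}b_\psi\psi(g)w_\psi$ satisfies
\begin{equation}\label{eq: W}
\|W\|_\infty\le4\eta\le\beta/2,\qquad\|\mu*\rho\|_2\le\eta\|\mu*W\|_\infty
\end{equation}
for every trigonometric polynomial $\mu$ with spectrum in $\Lambda$.

\emph{Step 3: the representation.} Let $\Gamma:=\Phi*(\gamma,V+W):G\to Z$. By \eqref{eq: V} and \eqref{eq: W},
\begin{equation}\label{eq: Gamma}
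\|\Gamma(g)-(\gamma(g),0)\|\le\beta\quad\text{for all }g\in G.
\end{equation}
Since $\gamma(0)=1$, the first coordinate $\lambda$ of $\Gamma(0)$ satisfies $|\lambda|\geq1/2$. The vectors $\widehat\Gamma(\psi)$, $\psi\in\Lambda$, are linearly independent, because their components in $X_{J''}$ are. Their span $Z'$ contains $\Gamma(0)$, so it has a complement $Z''$ contained in $\{0\}\oplus X_J$. Fix a character $\psi_0\notin\Lambda$ and define a representation $\pi'$ on $Z$ by
\[\pi'(g)\widehat\Gamma(\psi)=\psi(g)\widehat\Gamma(\psi)\quad(\psi\in\Lambda),\qquad\pi'(g)z''=\psi_0(g)z''\quad(z''\in Z'').\]
Then $\pi'(g)\Gamma(0)=\Gamma(g)$. The operator $S(t,x):=t\Gamma(0)+(0,x)$ satisfies $\|S-Id\|\le\beta$, so $\|S\|\le2$ and $\|S^{-1}\|\le2$. We set $\pi(g):=S^{-1}\pi'(g)S$. By \eqref{eq: Gamma},
\[\|\pi(g)(1,0)-(\gamma(g),0)\|=\|S^{-1}(\Gamma(g)-\gamma(g)\Gamma(0))\|\le4\beta\le\eps .\]
This proves $a)$.

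\emph{Step 4: each component of a bounded orbit is small.} Let $z$ and $y$ be as in $b)$. The vector $\pi'(g)Sz=S\pi(g)z$ has norm at most $2$, and its first coordinate is $\lambda y(g)$. Decomposing $Sz$ along $Z'\oplus Z''$, we can write
\[\pi'(g)Sz=(\mu_0*\Gamma)(g)+\psi_0(g)z'',\]
where $\mu_0$ is a trigonometric polynomial and $z''\in Z''$. As $z''$ is a Fourier coefficient of this function, $\|z''\|\le2$. Hence $\|\mu_0*\Gamma\|_\infty\le4$.

Let $\mu:=\lambda^{-1}\mu_0*\Phi$. Then $y=\mu*\gamma$. Since $V$ and $W$ use disjoint sets of coordinates, we also have $\|\mu*V\|_\infty\le8$ and $\|\mu*W\|_\infty\le8$. By \eqref{eq: V} and \eqref{eq: W},
\[y=\sum_{l=1}^r\mu*g_l+\mu*\rho,\qquad\|\mu*g_l\|_1\le8\beta,\qquad\|\mu*\rho\|_2\le8\eta=\beta r^{-m}.\]
The projections $Q_l$ are mutually orthogonal and $Q_l$ fixes $\mu*g_l$. Therefore
\begin{equation}\label{eq: components}
\|Q_ly\|_1\le9\beta\quad\text{for all }l,\qquad\Big\|y-\sum_{l=1}^rQ_ly\Big\|_1\le\beta r^{-m}.
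\end{equation}

\emph{Step 5: a character singles out one component.} Let $Y$ be as in $b)$, and let
\[\psi(s,\omega)=e^{2\pi iqs}\psi_1(\omega_1)\cdots\psi_r(\omega_r)\]
be a character of $G$. Choose $l$ with $\psi_l\neq1$ if there is one, and $l=1$ otherwise. Define
\[y'_\nu:=y_\nu-Q_{\nu,l}y_\nu,\qquad y''_\nu:=\sum_{c\neq l}Q_{\nu,c}y_\nu,\]
and let $Y'$ and $Y''$ be the corresponding products. We have $\|y_\nu\|_\infty\le1$, $\|y'_\nu\|_\infty\le2$ and $\|y''_\nu\|_\infty\le r$. Replacing one factor at a time, \eqref{eq: components} gives
\[\|Y-Y''\|_1\le\|Y-Y'\|_1+\|Y'-Y''\|_1\le9m2^m\beta+m\beta\le\eps .\]
Now $Y''$ is a finite sum of functions $h(s)\psi'_1(\omega_1)\cdots\psi'_r(\omega_r)$, where the $\psi'_c$ are characters of $H$. In each of them $\psi'_l=1$, and $\psi'_1\cdots\psi'_r\neq1$ by \eqref{eq: nontrivial}. By the choice of $l$, this forces $(\psi'_1,\dots,\psi'_r)\neq(\psi_1,\dots,\psi_r)$. Thus $\widehat{Y''}(\psi)=0$, and $|\widehat Y(\psi)|\le\eps$.
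\end{proof}

\section{Uniformly recurrent and $\IP^*$-recurrent vectors}\label{sec: operators}

This section is devoted to Theorem~\ref{theo: main 1}. Both operators have the form $T=e^A$, where $A$ is a compact perturbation of a diagonal operator. We construct them simultaneously: Case I leads to $T_1$ and Case II leads to $T_2$.

We will choose integers $1=N_0<N_1<\cdots$. Let $X_k:=\textup{span}(e_j:~j\le N_k)$, and let $P_k$ be the basis projection onto $X_k$. A \emph{monomial} of degree $d\geq1$ is a product of $d$ functions taken among the $e_j^*$ and their complex conjugates.

\begin{definition}
Let $F$ be a monomial and $\lambda\in\T$. The pair $(F,\lambda)$ is $k$-admissible if $F$ has degree at most $k+1$, involves only indices $j\le N_k$, and one of the following holds:
\begin{enumerate}
\item[$i)$] $F=e_j^*$ for some $j$, or
\item[$ii)$] we are in Case I and $|\lambda-1|\geq2^{-k}$.
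\end{enumerate}
The pair is admissible if it is $k$-admissible for all large $k$.
\end{definition}

So $(e_j^*,\lambda)$ is always admissible, and in Case I every pair with $\lambda\neq1$ is admissible. The inductive step reads as follows.

\begin{lemma}\label{lem: step}
Let $A_k\in\mathcal L(X_k)$ be diagonalizable with eigenvalues in $i\R\setminus\{0\}$, and let $\tau_k>0$. There are $N_{k+1}>N_k$, a diagonalizable operator $A_{k+1}\in\mathcal L(X_{k+1})$, a smooth Bohr almost periodic function $\theta_k:\R\to\R$ and an integer $L_k\geq1$ with the following properties.
\begin{enumerate}
\item[$i)$] $A_{k+1}=(A_k\oplus D_k)+B_k$, where $\|B_k\|\le\tau_k$ and $D_k$ is diagonal with respect to $(e_j)_{N_k<j\le N_{k+1}}$, its entries being eigenvalues of $A_k$. Each eigenvalue of $A_{k+1}$ lies in $i\R$, within $\tau_k$ of an eigenvalue of $A_k$.
\item[$ii)$] $\theta_k(0)=0$, $|\theta_k'|\le\tau_k$, and for all $x\in X_k$ and $t\in\R$,
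\begin{align*}
\|e^{tA_{k+1}}x-e^{(t+\theta_k(t))A_k}x\|&\le2^{-k}\|x\|\quad\text{in Case I},\\
\|e^{tA_{k+1}}x-e^{i\theta_k(t)}e^{tA_k}x\|&\le2^{-k}\|x\|\quad\text{in Case II}.
\end{align*}
\item[$iii)$] If $x\in X_{k+1}$ satisfies $\|e^{tA_{k+1}}x\|\le1$ for all $t\in[0,L_k]$, and $(F,\lambda)$ is $k$-admissible, then
\[\Big|\frac1{L_k}\sum_{t=0}^{L_k-1}\lambda^{-t}F(e^{tA_{k+1}}x)\Big|\le2^{-k}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=N_k$ and $m=k+1$. Let $u_1,\dots,u_n$ be a normalized basis of $X_k$ with $A_ku_\nu=i\xi_\nu u_\nu$, and let $C\geq1$ bound the norms of its coordinate functionals. Apply Proposition~\ref{prop: model} with $N=N_k$, with $\eps:=2^{-k-1}(2nC)^{-m}$, and with
\[c_\nu=\xi_\nu\ \text{ in Case I},\qquad c_\nu=1\ \text{ in Case II}.\]
Set $N_{k+1}=N'$ and identify $(t,w)\in Z_\nu$ with $tu_\nu+w$. Then $X_{k+1}=\bigoplus_\nu Z_\nu$, and for $x=\sum_\nu z_\nu$ we have
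\begin{equation}\label{eq: norms}
C^{-1}\max_\nu\|z_\nu\|_{Z_\nu}\le\|x\|\le2\sum_\nu\|z_\nu\|_{Z_\nu}.
\end{equation}
Let $\alpha:\R\to G$ be a one-parameter subgroup whose velocity has $\Q$-linearly independent coordinates. By Kronecker's theorem, $\alpha([0,\infty))$ is dense in $G$. Since $\pi_\nu$ is a direct sum of characters, $\pi_\nu(\alpha(t))=e^{tB^{(\nu)}}$ for a diagonalizable operator $B^{(\nu)}$ with eigenvalues in $i\R$. For a small $h>0$, define
\[B_k:=h\bigoplus_\nu B^{(\nu)},\qquad A_{k+1}:=\Big(\bigoplus_\nu i\xi_\nu Id_{Z_\nu}\Big)+B_k,\qquad\theta_k(t):=\vartheta(\alpha(ht)).\]
Assertion $i)$ and the bound on $\theta'_k$ hold if $h$ is small enough. Moreover,
\begin{equation}\label{eq: flow}
e^{tA_{k+1}}\sum_\nu z_\nu=\sum_\nu e^{i\xi_\nu t}\pi_\nu(\alpha(ht))z_\nu .
\end{equation}
By \eqref{eq: norms} and Proposition~\ref{prop: model} $a)$, the left-hand sides in $ii)$ are at most $2nC\eps\|x\|$. This proves $ii)$.

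We turn to $iii)$. The spectra of all products $Y$ of at most $m$ factors, formed as in Proposition~\ref{prop: model} $b)$, lie in a finite set of characters which depends only on $m$ and on the representations. We take $h$ so small that the numbers $\psi(\alpha(h))$, for $\psi$ in this set, are pairwise distinct and at distance less than $2^{-k}$ from $1$. This is possible because $\alpha$ has dense range.

Suppose first that $x=\sum_\nu z_\nu$ satisfies $\sup_{t\geq0}\|e^{tA_{k+1}}x\|\le2$. By \eqref{eq: norms} and \eqref{eq: flow}, the vectors $z_\nu/(2C)$ satisfy the assumption of Proposition~\ref{prop: model} $b)$. With the associated functions $y_\nu$,
\[P_ke^{tA_{k+1}}x=2C\sum_\nu e^{i\xi_\nu t}y_\nu(\alpha(ht))u_\nu .\]
Let $F$ be a monomial of degree at most $m$ in the first $N_k$ coordinates. Then $F(e^{tA_{k+1}}x)$ is a sum of at most $n^m$ terms
\[b\,e^{i\xi t}\,Y(\alpha(ht)),\qquad|b|\le(2C)^m,\qquad\xi=\xi_{\nu_1}+\dots+\xi_{\nu_a}-\xi_{\nu_{a+1}}-\dots-\xi_{\nu_d},\]
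where $Y=y_{\nu_1}\cdots y_{\nu_a}\overline{y_{\nu_{a+1}}\cdots y_{\nu_d}}$. Expanding each $Y$ in characters, we get
\[F(e^{tA_{k+1}}x)=\sum_{\zeta\in\Omega}b_\zeta\zeta^t\quad\text{for all }t\in\N,\]
where the finite set $\Omega\subset\T$ can be chosen independently of $x$ and $F$. By the choice of $h$, each term contributes at most one Fourier coefficient of $Y$ to a given $b_\zeta$. In particular, $|b_\zeta|\le(2nC)^m$.

If $F=e_j^*$, then Proposition~\ref{prop: model} $b)$ applies to every term. In Case I it applies to every term with $\xi\neq0$, while the terms with $\xi=0$ contribute only to points $\zeta$ with $|\zeta-1|<2^{-k}$. Consequently,
\[|b_\zeta|\le(2nC)^m\eps=2^{-k-1}\quad\text{whenever $(F,\zeta)$ is $k$-admissible.}\]
Choose $\sigma>0$ such that the open discs of radius $\sigma$ centered at the points of $\Omega$ are disjoint, and such that those centered in $\{|z-1|<2^{-k}\}$ are contained in this set. Let $(F,\lambda)$ be $k$-admissible. At most one $\zeta\in\Omega$ satisfies $|\zeta-\lambda|<\sigma$, and then $(F,\zeta)$ is $k$-admissible. Summing geometric series for the other points, we obtain
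\[\Big|\frac1L\sum_{t=0}^{L-1}\lambda^{-t}F(e^{tA_{k+1}}x)\Big|\le2^{-k-1}+\frac{2|\Omega|(2nC)^m}{\sigma L}.\]
For $L$ large this is at most $2^{-k}$, uniformly in $x$, $F$ and $\lambda$.

Finally, as $L\to\infty$, the norms $\max_{0\le t\le L}\|e^{tA_{k+1}}x\|$ increase to the norm $\sup_{t\geq0}\|e^{tA_{k+1}}x\|$ on the finite-dimensional space $X_{k+1}$. By Dini's theorem, for $L$ large the latter norm is at most twice the former. So $iii)$ holds for every sufficiently large $L_k$.
\end{proof}

We now define the operator. Start with $A_0=i\,Id$ on $X_0$, and apply Lemma~\ref{lem: step} repeatedly, choosing
\begin{equation}\label{eq: tau}
\tau_k\le2^{-k-2}\qquad\text{and}\qquad\tau_k\le2^{-k-1}L_q^{-1}e^{-2L_q}\quad\text{for all }q<k.
\end{equation}
Since $\sum_k\tau_k\le1/2$, all eigenvalues stay in $i[1/2,3/2]$, and the induction can go on. The diagonal operator $D:=A_0\oplus D_0\oplus D_1\oplus\cdots$ has norm at most $3/2$. We set
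\[A:=D+\sum_{q=0}^\infty B_qP_{q+1},\qquad\widetilde A_k:=D+\sum_{q<k}B_qP_{q+1},\qquad T:=e^A .\]
The operator $\widetilde A_k$ commutes with $P_k$ and coincides with $A_k$ on $X_k$. Both $A$ and $\widetilde A_k$ have norm at most $2$, so
\begin{equation}\label{eq: exp}
\|e^{tA}-e^{t\widetilde A_k}\|\le|t|e^{2|t|}\sum_{q\geq k}\tau_q\quad\text{for all }t\in\R.
\end{equation}

\begin{proposition}\label{prop: recurrent}
Let $x\in X$ be finitely supported. In Case I, $x\in R^u_T$ and the orbit of $x$ is relatively compact. In Case II, $x\in R^{\IP^*}_T$.
\end{proposition}

\begin{proof}
We may assume that $\|x\|\le1$. Let $k$ be any integer such that $x\in X_k$. By \eqref{eq: exp}, $e^{tA_q}x\to e^{tA}x$ as $q\to\infty$, for each $t\in\R$.

Case I: Let $\sigma_q(t):=t+\theta_q(t)$. Iterating Lemma~\ref{lem: step} $ii)$, we get for $q>k$
\[\|e^{tA_q}x-e^{(\sigma_k\circ\dots\circ\sigma_{q-1})(t)A_k}x\|\le2^{1-k}.\]
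These compositions fix $0$, and their derivatives lie in $[1/2,2]$ because $\sum_q\tau_q\le1/2$. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a bi-Lipschitz bijection $\sigma$ of $\R$. Thus
\[\|e^{tA}x-e^{\sigma(t)A_k}x\|\le2^{1-k}\quad\text{for all }t\in\R.\]
The function $t\mapsto e^{tA_k}x$ is Bohr almost periodic, and $\sigma^{-1}$ maps relatively dense subsets of $\R$ onto relatively dense sets. Since $k$ can be arbitrarily large, the set $\{e^{tA}x:~t\in\R\}$ is totally bounded, and $\{t\in\R:~\|e^{tA}x-x\|<\eps\}$ is relatively dense for each $\eps>0$. By Birkhoff's recurrence theorem, the closure $K$ of $\{e^{tA}x:~t\in\R\}$ is a compact minimal set for the flow.

Let $K_0\subset K$ be a minimal set for $T$. Since $TK_0=K_0$, the compact set $\bigcup_{0\le t\le1}e^{tA}K_0$ is invariant under the flow, so it equals $K$. Each $e^{tA}K_0$ is minimal for $T$. Hence $x$ belongs to a compact minimal set for $T$, and $x\in R^u_T$.

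Case II: The series $\Theta(t):=\sum_{q\geq k}\theta_q(t)$ converges because $|\theta_q(t)|\le\tau_q|t|$. Iterating Lemma~\ref{lem: step} $ii)$, we get
\begin{equation}\label{eq: phase}
\|T^nx-e^{i\Theta(n)}e^{nA_k}x\|\le2^{1-k}\quad\text{for all }n\in\N.
\end{equation}
The sequence $(\Theta(n+1)-\Theta(n))_{n\in\Z}$ is the sum of a uniformly convergent series of almost periodic sequences, so it is almost periodic. The same is true of $(e^{nA_k}x)_{n\in\Z}$. Hence there are a compact metrizable abelian group $\Omega$, a point $w\in\Omega$ and continuous maps $\phi:\Omega\to\R$ and $v:\Omega\to X_k$ such that
\[\phi(nw)=\Theta(n+1)-\Theta(n),\qquad v(nw)=e^{nA_k}x .\]
The map $(\omega,\zeta)\mapsto(\omega+w,e^{i\phi(\omega)}\zeta)$ on $\Omega\times\T$ is distal, since it acts isometrically on the base and between the fibers. Every point of a compact distal system is $\IP^*$-recurrent \cite[Theorem 9.11]{F}. The continuous map $(\omega,\zeta)\mapsto\zeta v(\omega)$ sends the $n$-th iterate of $(0,1)$ to $e^{i\Theta(n)}e^{nA_k}x$. By \eqref{eq: phase}, $\{n:~\|T^nx-x\|<2^{2-k}\}$ is an $\IP^*$-set. Letting $k\to\infty$ gives $x\in R^{\IP^*}_T$.
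\end{proof}

To deal with arbitrary recurrent vectors, we compactify their orbits. Let $X_*$ be the closed linear span of $(e_j^*)_j$ in $X^*$. The formula defining $A$ shows that $A^*X_*\subset X_*$, and therefore $T^*X_*\subset X_*$. We regard $X$ as a subspace of $(X_*)^*$. Then $S:=(T^*|_{X_*})^*$ is a weak$^*$ continuous extension of $T$.

For $x\in R^u_T$, let $K_x$ be the weak$^*$ closure of the orbit of $x$ in $(X_*)^*$. This is a compact metrizable space, and $(K_x,S)$ is a system as in Section~\ref{sec: prelim}. Monomials are continuous on $K_x$. Together with the constants they span a dense subspace of $C(K_x)$, by the Stone--Weierstrass theorem.

\begin{proposition}\label{prop: no eigenfunction}
Let $x\in R^u_T$ and let $\PP$ be an ergodic measure on $(K_x,S)$. Then each $e_j^*$ is orthogonal to all eigenfunctions. In Case I, $\PP$ is weakly mixing.
\end{proposition}

\begin{proof}
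The orbit of $x$ is bounded and $\|e^{tA}\|\le e^2$ for $t\in[0,1]$. After scaling, we may thus assume that $\|e^{tA}x\|\le1/2$ for all $t\geq0$. Let $(F,\lambda)$ be admissible, with $F$ of degree $d$, and let $y=T^nx$. By \eqref{eq: tau} and \eqref{eq: exp},
\[\|P_{k+1}e^{tA}y-e^{tA_{k+1}}P_{k+1}y\|\le2^{-k-2}\quad\text{for all }t\in[0,L_k].\]
So, when $(F,\lambda)$ is $k$-admissible, Lemma~\ref{lem: step} $iii)$ applies to $P_{k+1}y$. Since $F=F\circ P_{k+1}$ is $d$-Lipschitz on the unit ball, we obtain
\[\Big|\frac1{L_k}\sum_{t=0}^{L_k-1}\lambda^{-t}F(S^ty)\Big|\le(d+1)2^{-k}.\]
By continuity, this inequality holds for every $y\in K_x$. If $h$ is an eigenfunction with eigenvalue $\lambda$, the invariance of $\PP$ gives
\[\int F\,\overline h\,d\PP=\int\Big(\frac1{L_k}\sum_{t=0}^{L_k-1}\lambda^{-t}F\circ S^t\Big)\overline h\,d\PP\longrightarrow0\quad\text{as }k\to\infty.\]
Thus $F$ is orthogonal to $h$. Taking $F=e_j^*$ proves the first assertion. In Case I, an eigenfunction with eigenvalue $\lambda\neq1$ would be orthogonal to all monomials and to the constants, which is impossible. As $\PP$ is ergodic, it is weakly mixing.
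\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: main 1}]
Let $T_1$ and $T_2$ be the operators obtained in Cases I and II. By Proposition~\ref{prop: recurrent}, $T_1$ is uniformly recurrent and $T_2$ is $\IP^*$-recurrent. Note that each form of recurrence passes from the norm topology to the weak$^*$ topology.

Let $x\in R^{\IP^*}_{T_1}$. Proposition~\ref{prop: no eigenfunction} and Lemma~\ref{lem: obstruction} $i)$ give $K_x=\{x\}$. Since each $e_j^*$ is orthogonal to the constants, $x=0$. Let now $x\in R^{\Delta^*}_{T_2}$. Proposition~\ref{prop: no eigenfunction} and Lemma~\ref{lem: obstruction} $ii)$ give $e_j^*(x)=0$ for all $j$, so again $x=0$.

It remains to construct the measure for $T_1$. Let $(x_n)_{n\geq1}$ be a dense sequence of finitely supported vectors. By Proposition~\ref{prop: recurrent}, $K_{x_n}$ is a norm compact subset of $X$, on which the two topologies agree. Choose an ergodic measure $\PP_n$ on it. Its support contains $x_n$. By Proposition~\ref{prop: no eigenfunction}, it is weakly mixing and has mean zero.

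Let $\zeta_n$ be the average of $m_n$ random vectors with law $\PP_n$, all these vectors being independent. By the law of large numbers and dominated convergence, we can choose $m_n$ such that $(\mathbb E\|\zeta_n\|^n)^{1/n}\le2^{-n}$. Then $\zeta:=\sum_n\zeta_n$ converges almost surely and has finite moments of all orders. Its law is $T_1$-invariant. It is weakly mixing, as a factor of a countable product of weakly mixing systems.

Let $v$ be a point of the support of this law and let $\eps>0$. For all large $n$, the event $\|\zeta-\zeta_n-v\|<\eps$ has positive probability. So does the event $\|\zeta_n-x_n\|<\eps$, and the two are independent. Hence the support meets the ball of center $v+x_n$ and radius $2\eps$ for all large $n$. It is therefore equal to $X$. By the pointwise ergodic theorem, almost every orbit visits each nonempty open set with positive lower density, that is, $T_1$ is frequently hypercyclic.
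\end{proof}

\begin{remark}
The recurrence properties do not refer to the scalar field, and the complex space $\ell^p$ is real isomorphic to the real space $\ell^p$. So assertions $i)$ and $ii)$ of Theorem~\ref{theo: main 1} also hold on real $\ell^p$ for $p\neq2$. Moreover, the operator $T_1\oplus Id$ answers (A) and (B) on every space containing a complemented copy of $X$, for instance on $C[0,1]$ and on $L^p[0,1]$ for $1\le p<\infty$, $p\neq2$.
\end{remark}

\section{Relation between $E_T$ and recurrence: two examples}\label{sec: examples}

Here we show that reflexivity cannot be dropped from Proposition~\ref{prop: reflexive}, and that the unconditional basis cannot be dropped from Corollary~\ref{cor: characterization}.

We need only basic facts on Lipschitz-free spaces, see \cite{W}. For a metric space $M$ with base point $o$, the space $\F(M)$ is the closed linear span of an isometric copy $\delta(M)$ of $M$, with $\delta(o)=0$. Its dual is the space of Lipschitz functions vanishing at $o$. A Lipschitz map $f:M\to M$ fixing $o$ induces an operator $\widehat f$ with $\widehat f\delta(x)=\delta(f(x))$, whose norm is the Lipschitz constant of $f$. The system below is an analogue, over an infinite alphabet, of the irregular Toeplitz systems which originate in \cite{O}.

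\begin{example}\label{example: Lipschitz}
There are a countable pointed ultrametric space $M$ and a bi-Lipschitz bijection $f$ of $M$ fixing the base point such that every vector in $\textup{span}(\delta(M))$ is $\Delta^*$-recurrent for $\widehat f$, and the only $\widehat f$-invariant Borel probability measure on $\F(M)$ is the Dirac mass at $0$.
\end{example}

\begin{proof}
We call $k$ the \emph{level} of the progression $t+2^k\Z$. Let $\mathcal P_0=\{\Z\}$. For $n\geq1$ we construct a partition $\mathcal P_n$ of $\Z$ into such progressions, satisfying:
\begin{enumerate}
\item[$i)$] the levels of the members of $\mathcal P_n$ are pairwise distinct and at least $2n$,
\item[$ii)$] for $P\in\mathcal P_n$, each of $P-1$, $P$ and $P+1$ is contained in a member of $\mathcal P_{n-1}$.
\end{enumerate}
To do so, enumerate $\Z$ and repeat the following operation. Take the first integer $t$ not yet covered, and add $t+2^k\Z$. Here $k\geq2n$ is larger than the levels already used in $\mathcal P_n$, and larger than the levels of the members of $\mathcal P_{n-1}$ containing $t-1$, $t$ and $t+1$. Two progressions of this kind are nested or disjoint, so the new one misses the previous ones.

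Let $M:=\Z\cup\{o\}$. Set $d(o,t)=1$ for $t\in\Z$. For distinct $s,t\in\Z$, set $d(s,t)=2^{-n}$, where $\mathcal P_n$ is the first partition separating $s$ and $t$. This is an ultrametric. Let $f(o)=o$ and $f(t)=t+1$. By $ii)$, $f$ and $f^{-1}$ are $2$-Lipschitz.

Every ball centered at $t\in\Z$ contains some $t+2^k\Z$. So, for $u\in\textup{span}(\delta(M))$ and a neighborhood $W$ of $u$, the set $N(u,W)$ contains some $2^k\N$. This is a $\Delta^*$-set by the pigeonhole principle.

A function of modulus at most $1$ which vanishes at $o$ and is constant on the members of $\mathcal P_n$ is $2^{n+1}$-Lipschitz. Writing $\mu(P):=\langle\one_P,\mu\rangle$, we deduce that
\[q_n(\mu):=\sum_{P\in\mathcal P_n}|\mu(P)|\]
is a continuous seminorm on $\F(M)$. For $k\geq1$, each class modulo $2^k$ is a union of members of $\mathcal P_{\lceil k/2\rceil}$. Hence we also have
\begin{equation}\label{eq: vk}
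v_k(\mu):=\sum_{t=0}^{2^k-1}|\mu(t+2^k\Z)|\le4\cdot2^{k/2}\|\mu\|.
\end{equation}
Let $r_n:M\to M$ fix $o$ and collapse each member of $\mathcal P_n$ to one of its points. The maps $r_n$ are $1$-Lipschitz and converge pointwise to the identity, so $\widehat{r_n}\mu\to\mu$ for every $\mu\in\F(M)$, as in \cite[Proposition 3.5]{T}. The inequality $\|\widehat{r_n}\mu\|\le q_n(\mu)$ is clear on $\textup{span}(\delta(M))$, and it extends to $\F(M)$ by continuity. Thus
\begin{equation}\label{eq: liminf}
\|\mu\|\le\liminf_{n\to\infty}q_n(\mu).
\end{equation}

Let $\PP$ be an invariant probability measure. Since $v_k\circ\widehat f=v_k$, the closed sets
\[C_R:=\{\mu\in\F(M):~v_k(\mu)\le R\,2^{k/2}\text{ for all }k\geq1\},\qquad R\in\N,\]
satisfy $\widehat f^{-1}(C_R)=C_R$. By \eqref{eq: vk}, they cover $\F(M)$. If $P$ has level $k\geq 1$, then $\sum_{t=0}^{2^k-1}|(\widehat f^{\,t}\mu)(P)|=v_k(\mu)$. The invariance of $\PP$ therefore gives
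\[\int_{C_R}|\mu(P)|\,d\PP(\mu)=2^{-k}\int_{C_R}v_k\,d\PP\le R\,2^{-k/2}.\]
By $i)$, $\int_{C_R}q_n\,d\PP\le R\sum_{k\geq2n}2^{-k/2}$, which tends to $0$. Fatou's lemma and \eqref{eq: liminf} yield $\int_{C_R}\|\mu\|\,d\PP(\mu)=0$ for every $R$. So $\PP$ is the Dirac mass at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: main 2}]
The first assertion follows from Proposition~\ref{prop: reflexive} and \eqref{eq: chain}. For the second one, take the operator of Example~\ref{example: Lipschitz}. The Lipschitz-free space of an infinite separable ultrametric space is isomorphic to $\ell^1$ \cite{CD}. Both properties of the example pass to the complexification. Indeed, the return sets of finitely supported vectors still contain some $2^k\N$, and an invariant measure induces invariant measures on the real and imaginary parts. Finally, a unimodular eigenvector $\mu$ would give a nontrivial invariant measure, namely the uniform measure on $\T\mu$.
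\end{proof}

\begin{example}\label{example: HI}
There is a separable reflexive complex Banach space $X$, not isomorphic to a Hilbert space, such that $\overline{E_T}=\overline{R^u_T}$ for every $T\in\mathcal L(X)$.
\end{example}

\begin{proof}
Let $X$ be the complex hereditarily indecomposable space of Gowers and Maurey \cite{GM}. It is reflexive, and every $T\in\mathcal L(X)$ has countable spectrum $\sigma(T)$. Let $x\in R^u_T$, and let $K$, $\PP$ and $\varphi$ be as in the proof of Proposition~\ref{prop: reflexive}. We saw there that $\varphi|_K$ is orthogonal to all eigenfunctions. So its spectral measure $\varsigma$, with respect to the isometry $Uh=h\circ T$ of $L^2(\PP)$, has no atoms.

For $z\notin\sigma(T)$, the function $h_z:=((z-T^*)^{-1}\varphi)|_K$ satisfies $(z-U)h_z=\varphi|_K$. Passing to a unitary extension of $U$, we get
\[\int_\T|z-\zeta|^{-2}\,d\varsigma(\zeta)=\|h_z\|_2^2\quad\text{for }z\notin\sigma(T)\cup\T .\]
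The right-hand side is bounded near each point of $\T\setminus\sigma(T)$. Near such a point, arcs of length $\eps$ therefore have measure $O(\eps^2)$, so $\varsigma$ vanishes there. Hence $\varsigma$ is carried by a countable set, and $\varsigma=0$. As $\PP$ has full support in $K$, $\varphi(x)=0$. The Hahn--Banach theorem gives $x\in\overline{E_T}$.
\end{proof}

\section{Further comments}

The unconditional basis was used for two purposes: to obtain Lemma~\ref{lem: domination}, and to make the diagonal operator $D$ bounded. Example~\ref{example: HI} shows that the conclusion of Theorem~\ref{theo: GL} may also hold because a space has few operators. The intermediate cases are not settled by our results.

\begin{question}
Let $X$ have an unconditional finite-dimensional decomposition, and suppose that every uniformly recurrent operator on $X$ is $\IP^*$-recurrent. Is $X$ isomorphic to a Hilbert space?
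\end{question}

The proof of Example~\ref{example: Lipschitz} depends on the $\ell^1$ structure of the space, through the seminorms $q_n$.

\begin{question}
Is there a $\Delta^*$-recurrent operator on $c_0$ without unimodular eigenvalues?
\end{question}

Finally, $T_1$ inherits its recurrence from a nonlinear flow, but it is not constructed as a Lipschitz operator.

\begin{question}
For which minimal Lipschitz maps $f$ on a compact metric space, with an isolated fixed base point added, does $\widehat f$ fail to be $\IP^*$-recurrent?
\end{question}

\end{document}
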